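\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness in the energy class for Ericksen--Leslie]{Uniqueness in the energy class for the general Ericksen--Leslie system in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{76D03, 35D30, 76A15.}
\keywords{uniqueness; Leray--Hopf solutions; Ericksen--Leslie system; reverse bubbling.}

\begin{abstract}
We study weak solutions of the Ericksen--Leslie system in $\R^2$ which have only finite energy and finite dissipation. For all positive Frank coefficients and all strictly dissipative Leslie coefficients, with or without Parodi's relation, we prove uniqueness as long as the upward jumps of the elastic energy are smaller than the least energy of a nonconstant equilibrium. In particular, solutions with nonincreasing energy are unique, also across singular times. The square integrability of the second derivatives of the director, assumed in earlier uniqueness theorems, is not required. When the splay and twist coefficients are equal or close, we compute the threshold and show that it is optimal.
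\end{abstract}

\maketitle

\section{Introduction}

We ask whether a planar flow of a nematic liquid crystal is determined by its initial state, if one knows only the bounds given by the energy law. The model is the one proposed by Ericksen \cite{Er} and Leslie \cite{Le}.

In two dimensions, global weak solutions with finitely many singular times were constructed by Lin--Lin--Wang \cite{LLW}, Hong \cite{Ho}, Hong--Xin \cite{HX}, Huang--Lin--Wang \cite{HLW} and Wang--Wang \cite{WW}, along the lines of Struwe \cite{Str}. Their uniqueness was shown by Lin--Wang \cite{LW} and Xu--Zhang \cite{XZ} for a simplified model. For the full model with Parodi's relation, it was shown by Li--Titi--Xin \cite{LTX} when the Frank coefficients are close to each other, and by Wang--Wang--Zhang \cite{WWZ} for all Frank coefficients. These theorems compare solutions whose directors satisfy $\nabla^2d\in L^2_tL^2_x$ up to any time before the next singularity. The energy law does not give this bound, and so they do not cover Leray--Hopf solutions.

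For the harmonic map flow the corresponding gap was closed by Freire \cite{Fr}, who proved uniqueness when the energy is nonincreasing. Some condition on the energy is needed there, because of the reverse bubbling found by Topping \cite{To} and Bertsch--Dal Passo--van der Hout \cite{BDH}. Topping conjectured that upward jumps below the least energy of a harmonic sphere may be allowed, and Rupflin \cite{Ru} proved this when the energy has locally finite variation. These uniqueness results rest on the regularity theory of harmonic maps of surfaces, which does not apply to the general Oseen--Frank energy, since the latter is not conformally invariant.

We prove a theorem of this type for the general Ericksen--Leslie system in $\R^2$:
\begin{align}
&\partial_tu+(u\cdot\nabla)u+\nabla p=\dv(\sigma^E+\sigma^L),\label{EL1}\\
&\dv u=0,\quad |d|=1,\label{EL2}\\
&\lambda_1N+\lambda_2P_dAd+\tau(d)=0.\label{EL3}
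\end{align}
Here $u\in\R^2$ is the velocity, $p$ is the pressure, $d=(\hat d,d^3)\in S^2$ is the director, and $P_d=I-d\otimes d$. The matrices $A$ and $\Omega$ are the symmetric and skew-symmetric parts of $\nabla u=(\partial_ju^i)$. They act on $\R^3$ by $Ad=(A\hat d,0)$ and $\Omega d=(\Omega\hat d,0)$, and
$$N=\partial_td+(u\cdot\nabla)d-\Omega d.$$
Given $k_1,k_2,k_3>0$, let $a=\min\{k_1,k_2,k_3\}$. Up to a null Lagrangian, the Oseen--Frank density is
$$W(d,\nabla d)=a|\nabla d|^2+(k_1-a)(\dv d)^2+(k_2-a)(d\cdot\curl d)^2+(k_3-a)|d\times\curl d|^2.$$
We write $W=W(z,q)$, where $z\in\R^3$ and $q=(q_1,q_2)\in\R^{3\times2}$, and we sum over repeated indices. The tangential part of the molecular field and the two stresses are
\begin{align*}
\tau(d)&=P_d(\partial_\alpha W_{q_\alpha}-W_z),\qquad \sigma^E_{ij}=-\partial_id\cdot W_{q_j},\\
\sigma^L&=\mu_1(d\cdot Ad)\hat d\otimes\hat d+\mu_2\hat N\otimes\hat d+\mu_3\hat d\otimes\hat N+\mu_4A+\mu_5A\hat d\otimes\hat d+\mu_6\hat d\otimes A\hat d,
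\end{align*}
with $(\dv\sigma)_i=\partial_j\sigma_{ij}$, $\lambda_1=\mu_2-\mu_3$ and $\lambda_2=\mu_5-\mu_6$. If only $\nabla d\in L^2$, then $\tau(d)$ is the distribution
\begin{equation}\label{weaktau}
\langle\tau(d),\phi\rangle=-\int\big(W_{q_\alpha}\cdot\partial_\alpha(P_d\phi)+W_z\cdot P_d\phi\big)dx.
\end{equation}
When $\tau(d)\in L^2$, this formula extends to all compactly supported $\phi\in H^1\cap L^\infty$, and $\tau(d)\cdot d=0$.

The elastic energy, the total energy and the dissipation density are
\begin{align*}
&\mathcal F(d)=\int W(d,\nabla d)dx,\qquad \mathcal E(t)=\tfrac12\|u(t)\|_2^2+\mathcal F(d(t)),\\
&\mathcal D=\mu_1(d\cdot Ad)^2+\mu_4|A|^2+(\mu_5+\mu_6)|Ad|^2+(\mu_2+\mu_3-\lambda_2)N\cdot Ad-\lambda_1|N|^2.
\end{align*}
Our only assumption on the Leslie coefficients is that, for some $c_0>0$,
\begin{equation}\label{diss}
\mathcal D(d,A,N)\geq c_0(|A|^2+|N|^2)
\end{equation}
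for all $d\in S^2$, all $N\perp d$ and all symmetric trace-free $2\times2$ matrices $A$. This forces $\lambda_1<0$. It holds under the assumptions of \cite{LTX}, and it does not involve Parodi's relation $\mu_2+\mu_3=-\lambda_2$.

Integrals without a domain are over $\R^2$, $\|\cdot\|_p$ is the $L^p(\R^2)$ norm, and $B_r(x)$ is a disc, with $B_r=B_r(0)$. The spaces $H$ and $V$ consist of the divergence-free fields in $L^2$ and in $H^1$. We write $X\lesssim Y$ for $X\leq CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$.

\begin{definition}\label{def}
Let $T\in(0,\infty)$. A pair $(u,d)$ is a finite energy weak solution on $[0,T]$ if

(i) $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$, $|d|=1$, $\nabla d\in L^\infty(0,T;L^2)$ and $\tau(d)\in L^2(0,T;L^2)$;

(ii) equations \eqref{EL1} and \eqref{EL3} hold in distributions, the first one with divergence-free test fields.

The solution is called regular on $[s,t]$ if in addition $\nabla^2d\in L^2(s,t;L^2)$.
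\end{definition}

\begin{remark}\label{rem1}
Condition (i) says exactly that the energy is bounded and $\mathcal D$ is integrable. The equations give $\partial_td\in L^2(0,T;L^1+L^2)$, and the stresses belong to the same space. After a change on a null set of times, $u$ and $\nabla d$ are therefore weakly continuous from $[0,T]$ to $L^2$, and, since $d$ is bounded, $d-d(0)\in C([0,T];L^2)$. We always use this representative. It gives a meaning to the initial data and to $\mathcal E(t)$ for every $t$.
\end{remark}

An \emph{equilibrium} is a map $d:\R^2\to S^2$ with $\nabla d\in L^2$ and $\tau(d)=0$. The least energy of a bubble, and the upward jump of the elastic energy of a solution, are defined by
\begin{align*}
E_*&=\inf\{\mathcal F(d): d\text{ is a nonconstant equilibrium}\},\\
J(t)&=\limsup_{s\downarrow t}\mathcal F(d(s))-\mathcal F(d(t)).
\end{align*}
Our main result is the following.

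\begin{theorem}\label{thm1}
Let $k_1,k_2,k_3>0$ be arbitrary, and assume \eqref{diss}. Then $E_*>0$, and the following statements hold.

(i) Given $u_0\in H$ and $d_0:\R^2\to S^2$ with $\nabla d_0\in L^2$, there is at most one finite energy weak solution on $[0,T]$ with data $(u_0,d_0)$ such that
\begin{equation}\label{jump}
J(t)<E_*\quad\text{for all }t\in[0,T).
\end{equation}

(ii) A finite energy weak solution satisfies \eqref{jump} if and only if $\mathcal E$ is nonincreasing. In that case there is a set of at most $\mathcal E(0)/E_*$ times such that the solution is regular on $[s,t]$ whenever $(s,t]$ contains none of them.

(iii) Let $(u,d)$ be regular on $[0,T]$, and let $(u_n,d_n)$ be finite energy weak solutions with
\begin{equation}\label{EI}
\mathcal E_n(t)+\int_0^t\!\!\int\mathcal D_n\,dxds\leq\mathcal E_n(0)\quad\text{for all }t\in[0,T].
\end{equation}
If $\|u_n-u\|_2+\|d_n-d\|_{H^1}$ tends to zero at $t=0$, then it does so uniformly on $[0,T]$. In particular, $(u,d)$ is the only solution with its data which satisfies \eqref{EI}.
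\end{theorem}

The second theorem concerns the size and the optimality of the threshold. Put $k=\min\{k_1,k_2\}$ and
$$E_\sharp=4\pi\sqrt k\int_{-1}^1\sqrt{ks^2+k_3(1-s^2)}\,ds.$$
If $k_3=k$, then $E_\sharp=8\pi k$.

\begin{theorem}\label{thm2}
(i) One always has $E_*\leq E_\sharp$. Equality holds for all $(k_1,k_2,k_3)$ in an open subset of $(0,\infty)^3$ which contains $\{k_1=k_2\}$.

(ii) For all $k_1,k_2,k_3>0$ and all Leslie coefficients satisfying \eqref{diss}, there are $T>0$ and a smooth equilibrium $d_0$ with the following property. Besides the stationary solution, there is a second finite energy weak solution on $[0,T]$ with data $(0,d_0)$ and with $J(t)\leq E_\sharp$ for all $t\in[0,T)$.
\end{theorem}

The proof of Theorem \ref{thm1} follows Rupflin \cite{Ru} in treating \eqref{EL3}, at almost every time, as an elliptic system with right side in $L^2$. The main difficulty is to show that a weak solution of this system is locally in $H^2$. Its nonlinearity is only in $L^1$, and has no evident Jacobian or antisymmetric structure. We use a Coulomb frame, as H\'elein \cite{He} does, but we take it orthonormal for a different metric on $S^2$, obtained by averaging the inverse of the principal symbol over the circle. In such a frame the quadratic terms have zero angular mean on the fundamental solution. This is enough for a bound of the type of Wente's inequality \cite{We}. The bound produces bounded solutions of an adjoint problem, which play the role of the multipliers in the conservation laws of Rivi\`ere \cite{Ri}.

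A blow-up argument then shows that the solution is regular for a short time after any $t$ with $J(t)<E_*$. To compare two regular solutions, we use the idea of Li--Titi--Xin \cite{LTX} of estimating their difference in $H^{-1}\times L^2$. We change the multiplier of the director equation so that the whole dissipation appears in the estimate. This removes both the closeness of the Frank coefficients and Parodi's relation.

\begin{remark}
(i) Condition \eqref{jump} also holds, with no energy inequality, if $\nabla d\in C([0,T];L^2)$ or if $\sup_t\mathcal F(d(t))<E_*$. Nothing is assumed about the variation of the energy.

(ii) Existence is not addressed here. Under Parodi's relation, and for $d_0-b\in H^1$ with $b\in S^2$ constant, a global weak solution is constructed in \cite[Theorem 1.2]{WW}.

(iii) By Theorem \ref{thm2}, the strict inequality in \eqref{jump} cannot be weakened to $J\leq E_*$ when $k_1$ and $k_2$ are equal or close. For the other Frank coefficients, we prove only that the optimal threshold lies in $[E_*,E_\sharp]$. We do not know whether $E_*=E_\sharp$ always holds.
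\end{remark}

We close the introduction by rewriting $\tau(d)$ and $\sigma^L$. For $z\in S^2$, let
$$K^{\alpha\beta}(z)=P_zW_{q_\alpha q_\beta}(z)P_z+\delta^{\alpha\beta}z\otimes z,\qquad (Kq)_\alpha=K^{\alpha\beta}q_\beta.$$
Then $K$ is symmetric on $\R^{3\times2}$, and $Kq:q\geq\min\{2a,1\}|q|^2$. Since $d\cdot\partial_\alpha d=0$, formula \eqref{weaktau} reads
\begin{equation}\label{tau}
\tau(d)=\dv(K(d)\nabla d)+\mathcal R(d,\nabla d),
\end{equation}
where $\mathcal R=-(\partial_\alpha P_d)W_{q_\alpha}-P_dW_z$ is smooth in $d$ and quadratic in $\nabla d$.

Next, let $(Z,y)\in\R^{2\times2}\times\R^3$, let $A$ and $\Omega$ be the symmetric and skew-symmetric parts of $Z$, and put $N=-\lambda_1^{-1}P_z(y+\lambda_2Az)$. Define a linear map, smooth in $z\in S^2$, by
$$\mathcal M(z)(Z,y)=\big(\sigma^L(z,A,N),\ N+\Omega z+(y\cdot z)z\big).$$
By \eqref{EL3}, every solution satisfies
\begin{equation}\label{M}
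\big(\sigma^L,\ \partial_td+(u\cdot\nabla)d\big)=\mathcal M(d)(\nabla u,\tau(d)).
\end{equation}
One has $\sigma^L:\Omega=(\lambda_1N+\lambda_2Az)\cdot\Omega z=-y\cdot\Omega z$ and $\sigma^L:A+y\cdot N=\mathcal D$. Hence, if $\tr Z=0$,
\begin{equation}\label{Mpos}
\mathcal M(z)(Z,y)\cdot(Z,y)=\mathcal D(z,A,N)+(y\cdot z)^2\geq c(|A|^2+|y|^2).
\end{equation}

\section{Proof of Theorem \ref{thm1}}

We need three lemmas. The first is the regularity result described above, and its proof is postponed to the Appendix.

\begin{lemma}\label{lem1}
If $d:\R^2\to S^2$ satisfies $\nabla d\in L^2$ and $\tau(d)\in L^2$, then $\nabla d\in L^4_{\rm loc}$.
\end{lemma}

\begin{lemma}\label{lem2}
Equilibria are smooth, and $E_*>0$. For all $\Lambda,R>0$ and $E<E_*$ there is a constant $C$ with the following property. If $d$ is as in Lemma \ref{lem1}, $\|\nabla d\|_2\leq\Lambda$, and $\int_{B_R(x)}W(d,\nabla d)\leq E$ for all $x$, then
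$$\|\nabla^2d\|_2\leq C(1+\|\tau(d)\|_2).$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem1}, $K(d)\in W^{1,4}_{\rm loc}$ and $\mathcal R\in L^2_{\rm loc}$. Taking difference quotients in \eqref{tau}, we find $d\in H^2_{\rm loc}$ and, for $\chi\in C_0^\infty$,
$$\int\chi^2|\nabla^2d|^2dx\lesssim\int\big(\chi^2|\tau(d)|^2+\chi^2|\nabla d|^4+|\nabla\chi|^2|\nabla d|^2\big)dx.$$
The inequality $\|f\|_2\lesssim\|\nabla f\|_1$, applied to $f=\chi|\nabla d|^2$, gives
$$\int\chi^2|\nabla d|^4dx\lesssim\int_{\operatorname{supp}\chi}|\nabla d|^2dx\int\big(\chi^2|\nabla^2d|^2+|\nabla\chi|^2|\nabla d|^2\big)dx.$$
Covering the plane by discs, we obtain $\varepsilon_0>0$ such that
\begin{equation}\label{eps}
\sup_x\int_{B_r(x)}|\nabla d|^2\leq\varepsilon_0\quad\Longrightarrow\quad\|\nabla^2d\|_2\leq C\big(\|\tau(d)\|_2+r^{-1}\|\nabla d\|_2\big).
\end{equation}
Both constants are locally uniform in $(k_1,k_2,k_3)$. Letting $r\to\infty$, we see that a nonconstant equilibrium has $\|\nabla d\|_2^2>\varepsilon_0$. Thus $E_*\geq a\varepsilon_0$. An equilibrium is in $W^{1,p}_{\rm loc}$ for all $p<\infty$, and so it is smooth by Schauder theory for \eqref{tau}.

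Suppose that the last assertion fails. Then there are maps $d_n$ satisfying its hypotheses with $\|\nabla^2d_n\|_2\geq n(1+\|\tau(d_n)\|_2)$. By \eqref{eps}, $\|\nabla d_n\|_2^2>\varepsilon_0$ for large $n$. We can therefore choose $r_n$ and $x_n$ with
\begin{equation}\label{scale}
\int_{B_{r_n}(x_n)}|\nabla d_n|^2=\sup_x\int_{B_{r_n}(x)}|\nabla d_n|^2=\varepsilon_0.
\end{equation}
Using \eqref{eps} again, we get $r_n(1+\|\tau(d_n)\|_2)\to0$. The maps $\tilde d_n=d_n(x_n+r_n\,\cdot)$ satisfy $\|\tau(\tilde d_n)\|_2=r_n\|\tau(d_n)\|_2\to0$, and $\nabla\tilde d_n$ is bounded in $H^1$ by \eqref{eps}. A subsequence converges in $H^1_{\rm loc}$ to an equilibrium, which is nonconstant by \eqref{scale}. Its energy is at most $E$, because $R/r_n\to\infty$. This contradicts $E<E_*$.
\end{proof}

\begin{lemma}\label{lem3}
A solution which is regular on $[0,T]$ satisfies $(u,\nabla d)\in C([0,T];L^2)$ and
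\begin{equation}\label{EE}
\mathcal E(t)+\int_0^t\!\!\int\mathcal D\,dxds=\mathcal E(0).
\end{equation}
Let $(u_1,d_1)$ and $(u_2,d_2)$ be two such solutions with $d_1(0)-d_2(0)\in L^2$, and set
\begin{align*}
X&=\|u_1-u_2\|_{H^{-1}}+\|d_1-d_2\|_2,\\
m^4&=1+\sum_{i=1}^2\big(\|u_i\|_4^4+\|\nabla u_i\|_2^2+\|\nabla^2d_i\|_2^2\big).
\end{align*}
Then $m^4\in L^1(0,T)$ and $X(t)\leq CX(0)\exp\big(C\int_0^tm^4ds\big)$, where $C$ depends only on the coefficients.
\end{lemma}

\begin{proof}
For a regular solution, $u$ and $\nabla d$ lie in $L^4(\R^2\times(0,T))$, by Ladyzhenskaya's inequality and the identity $|\nabla d|^2=-d\cdot\Delta d$. Hence $\partial_tu\in L^2(0,T;V')$ and $\partial_td\in L^2(0,T;L^2)$, which gives the continuity in time. Mollification in $x$ shows that $\frac d{dt}\mathcal F(d)=-\int\tau(d)\cdot\partial_td\,dx$. We test \eqref{EL1} with $u$, and use $\int\sigma^E:\nabla u\,dx=\int\tau(d)\cdot(u\cdot\nabla)d\,dx$. Together with \eqref{M} and \eqref{Mpos}, this yields \eqref{EE}.

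Now put $u=u_1-u_2$, $d=d_1-d_2$ and $Y=\|u\|_2+\|d\|_{H^1}+m^2X$. We shall repeatedly use $m(XY)^{1/2}\leq Y$, and
$$\|u_i\|_4+\|\nabla d_i\|_4\lesssim m,\qquad \|\nabla u_i\|_2+\|\nabla^2d_i\|_2+\|\tau(d_i)\|_2+\|\partial_td_i\|_2\lesssim m^2.$$
Write $K=K(d_1)$ and $\mathcal Lf=f-\dv(K\nabla f)$, and define
$$\xi=(I-\Delta)^{-1}u,\quad\zeta=(I-\Delta)^{-1}d,\quad\eta=(I-\Delta)^{-1}(\partial_j\mathcal L\partial_j\zeta-\mathcal L\zeta).$$
The functional
$$\mathcal I=\tfrac12\big(\|\xi\|_{H^1}^2+\langle\mathcal L\zeta,\zeta\rangle+\langle\mathcal L\partial_j\zeta,\partial_j\zeta\rangle\big)$$
satisfies $\mathcal I\asymp X^2$. It is absolutely continuous, since $\partial_t\xi\in L^2_tH^1_x$, $\partial_t\zeta\in L^2_tH^2_x$, $\zeta\in L^\infty_tH^3_x$ and $\partial_tK\in L^2_tL^2_x$.

We first estimate the multiplier $U=(\nabla\xi,\eta)$. Clearly $\|U\|_2\lesssim X$, and by Ladyzhenskaya's inequality
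$$\|d\|_4+\|\nabla\zeta\|_4+\|\nabla^2\zeta\|_4\lesssim(XY)^{1/2}.$$
Commuting $\partial_j$ with $\mathcal L$, we find
\begin{equation}\label{eta}
(I-\Delta)\eta=-\mathcal Ld-\dv(\partial_jK\,\nabla\partial_j\zeta).
\end{equation}
Here $\|\mathcal Ld\|_{H^{-1}}\asymp\|d\|_{H^1}$, while the last term is $O(m(XY)^{1/2})$ in $H^{-1}$. Therefore $\|\nabla U\|_2\lesssim Y$ and $Y\lesssim\|\nabla U\|_2+m^2X+m(XY)^{1/2}$. It follows that
\begin{equation}\label{U}
\|U\|_4\lesssim(XY)^{1/2},\qquad\|\nabla U\|_2\lesssim Y\lesssim\|\nabla U\|_2+m^2X.
\end{equation}

Call a field a \emph{remainder} if it equals $r'+r''$ with $\|r'\|_{4/3}\lesssim mY$ and $\|r''\|_2\lesssim X$. By \eqref{U}, a remainder $r$ satisfies
\begin{equation}\label{rem}
\int|r||U|dx\lesssim mX^{1/2}Y^{3/2}.
\end{equation}
By H\"older's inequality, any field bounded by a multiple of
$$\sum_{i=1}^2\Big[(|u_i|+|\nabla d_i|)(|u|+|\nabla d|+|\nabla^3\zeta|)+(|\nabla u_i|+|\nabla^2d_i|)(|d|+|\nabla^2\zeta|)\Big]$$
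is a remainder, and so are $d$ and $U$. This covers the differences of the quantities $\sigma_i^E$, $u_i\otimes u_i$ and $(u_i\cdot\nabla)d_i$. It also covers the last term of \eqref{eta}, and the fields
$$\tau(d_1)-\tau(d_2)-\dv(K\nabla d),\qquad(\mathcal M(d_1)-\mathcal M(d_2))(\nabla u_2,\tau(d_2)).$$
By \eqref{eta}, the pair $(\nabla u,\tau(d_1)-\tau(d_2))$ is thus $-\Delta U$ plus a remainder. Hence the difference of the right sides of \eqref{M} for the two solutions is $-\mathcal M(d_1)\Delta U$ plus a remainder.

Differentiating $\mathcal I$, and using the equations and \eqref{rem}, we obtain
\begin{align*}
\frac{d\mathcal I}{dt}&=\langle\partial_tu,\xi\rangle-\int\partial_td\cdot\eta\,dx+O\Big(\int|\partial_td_1|(|\nabla\zeta|^2+|\nabla^2\zeta|^2)dx\Big)\\
&\leq\int\mathcal M(d_1)\Delta U\cdot U\,dx+CmX^{1/2}Y^{3/2}+Cm^2XY\\
&\leq-\int\mathcal M(d_1)\partial_jU\cdot\partial_jU\,dx+CmX^{1/2}Y^{3/2}.
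\end{align*}
In the last step, the term with $\nabla\mathcal M(d_1)$ was bounded by $C\|\nabla d_1\|_4\|\nabla U\|_2\|U\|_4$. Since $\dv\xi=0$, the matrix $\nabla\partial_j\xi$ is trace-free, and its symmetric part carries half of its squared $L^2$ norm. By \eqref{Mpos}, the last integral is at least $c\|\nabla U\|_2^2$. Now \eqref{U} and Young's inequality give
$$\frac{d\mathcal I}{dt}+cY^2\leq Cm^4\mathcal I,$$
and Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Let $(u,d)$ be a finite energy weak solution. We claim that
\begin{equation}\label{claim}
J(t_0)<E_*\quad\Longrightarrow\quad(u,d)\text{ is regular on }[t_0,t_1]\text{ for some }t_1>t_0.
\end{equation}
Set $w=(\frac12W_{qq}(d))^{1/2}\nabla d$, so that $|w|^2=W(d,\nabla d)$. By Remark \ref{rem1}, $w$ is weakly continuous with values in $L^2$. Consequently
$$\limsup_{t\downarrow t_0}\|w(t)-w(t_0)\|_2^2=J(t_0)<E_*.$$
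Moreover, $\sup_x\|w(t_0)\|_{L^2(B_R(x))}\to0$ as $R\to0$. By the triangle inequality there are $R>0$, $E<E_*$ and $t_1>t_0$ such that $\int_{B_R(x)}|w(t)|^2\leq E$ for all $x$ and all $t\in[t_0,t_1]$. Lemma \ref{lem2} applies at almost every such $t$, with a fixed constant. As $\tau(d)\in L^2(0,T;L^2)$, this proves \eqref{claim}. The same argument gives regularity on an interval to the left of $t_0$ if $\limsup_{t\uparrow t_0}\mathcal F(d(t))<\mathcal F(d(t_0))+E_*$.

(i) Take two solutions with the same data which satisfy \eqref{jump}. By weak continuity there is a largest $t_0$ such that they agree on $[0,t_0]$. If $t_0<T$, both are regular on some $[t_0,t_1]$ with $t_1>t_0$, and they agree there by Lemma \ref{lem3}. Hence $t_0=T$.

(ii) If $\mathcal E$ is nonincreasing, then $J\leq0$, because the kinetic energy is lower semicontinuous in time. Conversely, assume \eqref{jump}. Let $T_1>0$ be the supremum of the times $t$ such that the solution is regular on $[0,t]$. If it is regular on $[0,T_1]$, then $T_1=T$ by \eqref{claim}, and we are done by \eqref{EE}. Otherwise
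$$\limsup_{t\uparrow T_1}\mathcal F(d(t))\geq\mathcal F(d(T_1))+E_*.$$
Since $\mathcal E$ is nonincreasing on $[0,T_1)$, this implies $\mathcal E(T_1)\leq\lim_{t\uparrow T_1}\mathcal E(t)-E_*$. If $T_1<T$, we repeat the argument from $T_1$. Each singular time costs at least $E_*$, so there are at most $\mathcal E(0)/E_*$ of them.

(iii) The set $\{\nabla d(t):0\leq t\leq T\}$ is compact in $L^2$. Hence there are $R,\delta_0>0$ such that $\sup_x\int_{B_R(x)}W(\tilde d,\nabla\tilde d)\leq E_*/2$ for every $\tilde d:\R^2\to S^2$ with $\|\nabla\tilde d-\nabla d(t)\|_2\leq\delta_0$ for some $t$. Fix $\delta\in(0,\delta_0]$, and put, for large $n$,
$$\rho_n=\|u_n-u\|_2+\|d_n-d\|_{H^1},\qquad t_n=\sup\{t\leq T:\rho_n\leq\delta\text{ on }[0,t]\}.$$
By Lemma \ref{lem2} and \eqref{EI}, $\nabla^2d_n$ is bounded in $L^2(0,t_n;L^2)$, uniformly in $n$. If $t_n<T$, then \eqref{EE} on $[0,t_n]$ and \eqref{EI} give $\mathcal E_n(t)\leq\mathcal E_n(t_n)$ for $t>t_n$. By \eqref{claim}, $(u_n,d_n)$ is then regular beyond $t_n$, and so $\rho_n(t_n)=\delta$ by continuity. It thus suffices to prove that $\rho_n(t_n)\to0$.

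We may assume that $t_n\to t_*$. By Lemma \ref{lem3}, $(u_n-u,d_n-d)\to0$ in $H^{-1}\times L^2$, uniformly on $[0,t_n]$. Hence $(u_n,w_n)(t_n)$ converges weakly in $L^2$ to $(u,w)(t_*)$. For $s<t_*$, the fields $A_n$ and $N_n=\partial_td_n+\dv(d_n\otimes u_n)-\Omega_nd_n$ converge weakly in $L^2(\R^2\times(0,s))$ to $A$ and $N$. Since $\mathcal D$ is convex in $(A,N)$, lower semicontinuity, \eqref{EI} and \eqref{EE} give
$$\limsup_{n\to\infty}\mathcal E_n(t_n)\leq\mathcal E(0)-\int_0^{t_*}\!\!\int\mathcal D\,dxds=\mathcal E(t_*).$$
The convergence of $(u_n,w_n)(t_n)$ is therefore strong, and $\rho_n(t_n)\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

For a unit vector field on the plane,
$$(\dv d)^2+|\curl d|^2=|\nabla d|^2+2\det\nabla\hat d,\qquad d\times\curl d=-(\hat d\cdot\nabla)d.$$
With $\gamma=kI+(k_3-k)\hat d\otimes\hat d$ and $W_0=\gamma^{\alpha\beta}\partial_\alpha d\cdot\partial_\beta d$, it follows that
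\begin{equation}\label{W0}
W=W_0+(k_1-k)(\dv d)^2+(k_2-k)(d\cdot\curl d)^2+2(k-a)\det\nabla\hat d.
\end{equation}
The last term is a null Lagrangian, and its integral vanishes when $\nabla d\in L^2$. Note that $\det\gamma=k\big(k(d^3)^2+k_3|\hat d|^2\big)$, so that $E_\sharp=2\int_{S^2}\sqrt{\det\gamma}$.

We begin with the example. The equilibria in it are the escaped profiles of liquid crystal theory (see \cite{CK}). The use of a moving bubble as a barrier goes back to \cite{CDY,BDH,To}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm2} (ii)}]
\emph{Step 1. Reduction to a scalar equation.} Let $r=|x|$, and let $e=x/r$ if $k_1\leq k_2$ and $e=x^\perp/r$ otherwise. For $\theta=\theta(r)$, put $d[\theta]=(e\sin\theta,\cos\theta)$. In the first case $d\cdot\curl d=0$, and in the second $\dv d=0$. By \eqref{W0},
$$\mathcal F(d[\theta])=2\pi\int_0^\infty\Big(f(\theta)\theta_r^2+\frac{g(\theta)}{r^2}\Big)r\,dr.$$
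Here $(f,g)$ equals $(\varkappa,k\sin^2\theta)$ in the first case and $(k,\varkappa\sin^2\theta)$ in the second, with $\varkappa=k\cos^2\theta+k_3\sin^2\theta$. In both cases $4\pi\int_0^\pi\sqrt{fg}\,d\theta=E_\sharp$.

The density $W$ is invariant under $d\mapsto(\pm O\hat d(O^Tx),d^3(O^Tx))$ for $O\in O(2)$. For each $O$, one choice of the sign fixes $d[\theta]$. Using the reflection which fixes $x$, we see that the planar part of $\tau(d[\theta])$ at $x$ is parallel to $e$. Thus $\tau(d[\theta])$ is a multiple of $\partial d/\partial\theta$, and \eqref{EL3} with $u=0$ becomes
\begin{equation}\label{scalar}
|\lambda_1|\theta_t=2f(\theta)\Big(\theta_{rr}+\frac{\theta_r}r\Big)+f'(\theta)\theta_r^2-\frac{g'(\theta)}{r^2}.
\end{equation}
By the same symmetry, $\sigma=\sigma^E+\sigma^L$ satisfies $\sigma(Ox)=O\sigma(x)O^T$. In $\int\sigma:\nabla\varphi\,dx$ we may thus replace $\varphi$ by the average of $O^T\varphi(Ox)$ over $O(2)$. If $\dv\varphi=0$, this average is a smooth divergence-free radial field, so it vanishes. Hence \eqref{EL1} holds with $u=0$. Finally, a cutoff in \eqref{tau} shows that the origin is removable when $\nabla d\in L^2$. So every classical solution of \eqref{scalar} in $\{r>0\}$, with bounded energy and with $\theta_t\in L^2(\R^2\times(0,T))$, gives a finite energy weak solution $(0,d[\theta])$.

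Let $\Theta:\R\to(0,\pi)$ solve $\Theta'=\sqrt{g/f}(\Theta)$ with $\Theta(0)=\pi/2$. The functions $\Theta(\pm\log r+c)$ are stationary solutions of \eqref{scalar} with energy $E_\sharp$. We take $\theta_0=\Theta(-\log r)$ and $d_0=d[\theta_0]$. This is an equilibrium, and it is smooth by Lemma \ref{lem2}.

\emph{Step 2. A barrier.} Put $G(y)=g(\Theta(y))$ and $\nu(y)=e^{2y}+e^{3y}$. Then $G\asymp e^{-2|y|}$ and $|G'|\lesssim G$. Define $w$ by
$$w'(y)=\frac1{G(y)}\int_{-\infty}^yG\nu,\qquad w(-\infty)=0.$$
Then $w''+(G'/G)w'=\nu$ and $w\asymp w'\asymp\nu$. For small $\delta>0$ and $0<t\leq2$, let
$$\rho(t)=\delta^4t^2\leq1,\qquad\epsilon(t)=\delta\rho^{3/2},\qquad S(y,t)=y+\log\rho+\epsilon w(y).$$
Define $\bar\theta(r,t)=\Theta(y)$, where $y$ is determined by $S(y,t)=\log r$. If $\theta=\Theta(y)$ and $s=\log r$, the right side of \eqref{scalar} equals
$$r^{-2}f\Theta'\big(2y_{ss}+(G'/G)(y_s^2-1)\big).$$
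Therefore $\bar\theta$ is a strict supersolution wherever
\begin{equation}\label{super}
|\lambda_1|e^{2S}S_y^2S_t<f\big(2S_{yy}+(G'/G)S_y(S_y^2-1)\big).
\end{equation}
In the region $e^{y}\leq\rho^{-1/2}$ we have $\epsilon\nu\leq2\delta$. There the right side of \eqref{super} is $f\epsilon\nu(2+O(\delta))$. Since $\rho'=2\delta^2\rho^{1/2}$, the left side is at most $Ce^{2y}\rho\rho'\leq C\delta\epsilon\nu$. Thus \eqref{super} holds in this region if $\delta$ is small. The region contains every point where $\bar\theta\leq\theta_0$, because at such a point $y\leq-S\leq-y-\log\rho$.

\emph{Step 3. The second solution.} Let $\rho_n=\rho(1/n)$ and $\vartheta_n=\Theta(y_n)$, where
$$y_n(r)=\min\{-\log r,\ \log(r/\rho_n)-1\}.$$
Then $\mathcal F(d[\vartheta_n])<2E_\sharp$. Since $e^{y_n}\leq\rho_n^{-1/2}$, we have $S(y_n,1/n)\leq y_n+\log\rho_n+C\delta<\log r$ for small $\delta$. This means that $\vartheta_n<\bar\theta(\cdot,1/n)$. By mollifying $(\vartheta_n-c)_+$ for a small $c>0$, we find $\theta_n^0\in C_0^\infty(0,\infty)$ with
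$$0\leq\theta_n^0\leq\vartheta_n\leq\theta_n^0+1/n,\qquad\mathcal F(d[\theta_n^0])\leq2E_\sharp.$$

Choose $R_n\to\infty$ so that $\theta_n^0$ is supported in $(1/R_n,R_n)$. On this interval \eqref{scalar} is a uniformly parabolic scalar equation with smooth coefficients and quadratic growth in $\theta_r$. By \cite[Chapters V and VI]{LSU}, it has a global classical solution $\theta_n$ with data $\theta_n^0$ and zero boundary values. By comparison, $0\leq\theta_n\leq\theta_0$. Moreover,
$$\theta_n(\cdot,t)<\bar\theta(\cdot,t+1/n)\quad\text{for }0\leq t\leq1.$$
Indeed, a first contact point would be interior, and there $\bar\theta=\theta_n\leq\theta_0$. By Step 2, $\bar\theta$ would be a strict supersolution at that point, which is impossible.

Extend $\theta_n$ by zero. The energy identity for \eqref{scalar} gives
$$\mathcal F(d[\theta_n(t)])+|\lambda_1|\int_0^t\|\partial_t\theta_n\|_2^2ds\leq2E_\sharp.$$
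Hence a subsequence converges locally uniformly on $(0,\infty)\times[0,1]$ to a function $\theta$ which obeys the same bound and has $\theta(\cdot,0)=\theta_0$. By interior parabolic estimates, $\theta$ solves \eqref{scalar} classically for $r,t>0$. By Step 1, $(0,d[\theta])$ is a finite energy weak solution.

For $t>0$, the bounds $0\leq\theta\leq\min\{\bar\theta,\theta_0\}$ show that $\theta$ tends to zero both as $r\to0$ and as $r\to\infty$. As $\theta_0(0+)=\pi$, the solution is not stationary. Choose $T\leq1$ such that $\theta(1/2,t)\geq\pi/2$ on $[0,T]$. Then, for $0<t\leq T$,
$$\mathcal F(d[\theta(t)])\geq4\pi\int_0^\infty\sqrt{fg}\,|\theta_r|dr\geq8\pi\int_0^{\pi/2}\sqrt{fg}\,d\theta=E_\sharp.$$
The elastic energy thus stays in $[E_\sharp,2E_\sharp]$ on $[0,T]$, and so $J\leq E_\sharp$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2} (i)}]
The equilibrium $d_0$ above shows that $E_*\leq E_\sharp$. Let $d$ be any equilibrium. Put $\Jac d=d\cdot(\partial_1d\times\partial_2d)$ and $U_\pm=\{\pm\Jac d>0\}$, and let $n_\pm(z)$ be the number of preimages of $z\in S^2$ in $U_\pm$.

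For a smooth one-form $\alpha$ on $S^2$, the pullback $d^*\alpha$ is in $L^2$, and its exterior derivative is in $L^1$. A cutoff at infinity shows that this derivative has integral zero. By the area formula, $\int_{S^2}(n_+-n_-)\,\mathrm d\alpha=0$ for all $\alpha$. Hence $n_+-n_-$ is almost everywhere equal to a constant, the integer $\deg d=\frac1{4\pi}\int\Jac d\,dx$.

The matrix $Z=(\nabla d)^T\nabla d\,\gamma$ is similar to a nonnegative symmetric matrix, so it has eigenvalues $z_1,z_2\geq0$. Thus
\begin{equation}\label{AMGM}
W_0=z_1+z_2\geq2\sqrt{z_1z_2}=2\sqrt{\det\gamma}\,|\Jac d|.
\end{equation}
By \eqref{W0} and the area formula,
\begin{equation}\label{deg}
\mathcal F(d)\geq2\int_{S^2}\sqrt{\det\gamma}\,(n_++n_-)\geq E_\sharp|\deg d|.
\end{equation}

Assume first that $k_1=k_2$. The following argument replaces the vanishing of the Hopf differential of a harmonic sphere. By \eqref{W0}, $d$ is a smooth critical point of $\int W_0$. The rows of its energy-momentum tensor $\Sigma=2Z-(\tr Z)I$ are therefore divergence free. They belong to $L^2$, since $\nabla d\in H^1$ by \eqref{eps}. It follows that
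$$0=\int\det\Sigma\,dx=-\int(z_1-z_2)^2dx.$$
So equality holds in \eqref{AMGM}, and in particular $\nabla d=0$ on $\partial U_\pm$. The forms $1_{U_\pm}d^*\alpha$ are then locally Lipschitz, and the argument above shows that $n_+$ and $n_-$ are separately constant almost everywhere. Consequently
\begin{equation}\label{quant}
\mathcal F(d)=(n_++n_-)E_\sharp,\qquad\deg d=n_+-n_-.
\end{equation}
This proves $E_*=E_\sharp$ for $k_1=k_2$.

If the assertion were false, there would be Frank coefficients converging to a positive triple with $k_1=k_2$, and corresponding nonconstant equilibria $d_n$ with $\mathcal F_n(d_n)<E_{\sharp,n}$. By \eqref{deg}, $\deg d_n=0$. After a translation and a dilation, \eqref{scale} holds with $r_n=1$ and $x_n=0$. By \eqref{eps}, a subsequence converges in $H^1_{\rm loc}$ to a nonconstant equilibrium $d$ for the limiting coefficients. Then
$$E_\sharp\leq\mathcal F(d)\leq\liminf\mathcal F_n(d_n)\leq\limsup\mathcal F_n(d_n)\leq E_\sharp.$$
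No energy escapes to infinity, so $\nabla d_n\to\nabla d$ in $L^2(\R^2)$ and $\deg d=0$. But \eqref{quant} gives $n_++n_-=1$, and hence $\deg d=\pm1$. This is a contradiction.
\end{proof}

\section{Appendix: proof of Lemma \ref{lem1}}

We first fix some notation. Let $\mathcal X$ be the Banach algebra of functions on $\R^2$ with finite norm $\|b\|_{\mathcal X}=\|b\|_\infty+\|\nabla b\|_2$. We use the Lorentz spaces $L^{p,q}$ and the potentials $I_sF=|x|^{s-2}*F$. By \cite{ON}, for $p,p_1,p_2\in(1,\infty)$,
\begin{align*}
&L^{p_1,2}\cdot L^{p_2,2}\subset L^{p,1}&&\text{if }1/p=1/p_1+1/p_2,\\
&I_s:L^{p_1,q}\to L^{p,q}&&\text{if }1/p=1/p_1-s/2.
\end{align*}
We also use the embedding $\operatorname{osc}\psi\lesssim\|\nabla\psi\|_{L^{2,1}}$.

In this section $\xi=(\cos\vartheta,\sin\vartheta)\in S^1$ denotes the direction of the frequency. Let $R_n$, $n\in\mathbb Z$, be the Fourier multiplier with symbol $e^{in\vartheta}$. By Mikhlin's theorem and interpolation, its norm on $L^{4/3}$ and on $L^{2,1}$ is $O(1+n^2)$. Let $\Pi$ be the orthogonal projection onto gradients. It acts on matrix fields row by row, with symbol $F\mapsto(F\xi)\otimes\xi$.

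For $n\neq0$, the Fourier transform of $\mathrm{p.v.}\,|x|^{-2}e^{in\arg x}$ is $c_ne^{in\vartheta}$ with $|c_n|=2\pi/|n|$; see \cite[Chapter III, \S3]{St}. This has two consequences. First, the kernel of $R_n$ has modulus $|n|/(2\pi|x|^2)$. Second, $R_n\Delta^{-1}$ has a bounded kernel, of modulus $1/(2\pi|n|)$. Hence, if $n\neq0$, $F\in L^2$ and $\dv F\in L^1$, then
\begin{equation}\label{bounded}
R_n\Pi F=\nabla\varphi\quad\text{with}\quad\|\varphi\|_\infty\leq\|\dv F\|_1.
\end{equation}
This is immediate for $F\in C_0^\infty$, and it follows in general by cutting off and mollifying.

\begin{lemma}\label{comm}
For $b\in\mathcal X$, the commutator $[R_n,b]$ maps $L^2$ to $L^{2,1}$ and $L^{4/3}$ to $L^{4/3}$, in both cases with norm at most $C|n|\|\nabla b\|_2$.
\end{lemma}

\begin{proof}
Let $\beta=I_{3/4}|\nabla b|$, so that $\|\beta\|_{L^{8,2}}\lesssim\|\nabla b\|_2$. Let $B$ be a disc of radius $|x-y|$ which contains the Lebesgue points $x$ and $y$. Then $b(x)$ differs from the mean of $b$ on $B$ by at most
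$$C\int_B\frac{|\nabla b(z)|}{|x-z|}dz\lesssim|x-y|^{1/4}\beta(x),$$
and likewise for $y$. Thus $|b(x)-b(y)|\lesssim|x-y|^{1/4}(\beta(x)+\beta(y))$, and
$$|[R_n,b]F|\lesssim|n|\big(\beta\,I_{1/4}|F|+I_{1/4}(\beta|F|)\big).$$
If $F\in L^2$, then $I_{1/4}|F|\in L^{8/3,2}$ and $\beta|F|\in L^{8/5,1}$, so both terms lie in $L^{2,1}$. If $F\in L^{4/3}$, then $I_{1/4}|F|\in L^{8/5}$ and $\beta|F|\in L^{8/7}$, so both terms lie in $L^{4/3}$.
\end{proof}

For a matrix-valued symbol $m(x,\xi)=\sum_nm_n(x)e^{in\vartheta}$ in $C^4(S^1;\mathcal X)$, put $\Op(m)=\sum_nm_nR_n$. The coefficients decay like $n^{-4}$, so $\Op(m)$ is bounded on $L^{4/3}$, $L^2$ and $L^{2,1}$. We have
$$\Op(m)\Op(m')-\Op(mm')=\sum_{n,l}m_n[R_n,m_l']R_l.$$
By Lemma \ref{comm}, both from $L^2$ to $L^{2,1}$ and on $L^{4/3}$,
\begin{equation}\label{calc}
\|\Op(m)\Op(m')-\Op(mm')\|\lesssim\|m\|_{C^4(S^1;\mathcal X)}\|\nabla_xm'\|_{C^4(S^1;L^2)}.
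\end{equation}

Below, $M$ and $Q_j$ are fields of linear maps of $\R^{3\times2}$. As for $K$, we write $(Mq)_\alpha=M^{\alpha\beta}q_\beta$. We denote the adjoint by $M^*$, and the $3\times3$ matrix $M^{\alpha\beta}(x)\xi_\alpha\xi_\beta$ by $M(\xi)$.

\begin{lemma}\label{null}
For every $\Lambda$ there is $\varepsilon>0$ with the following property. Let $M,Q_j\in\mathcal X$ and $\omega_j\in L^{2,1}(\R^2;\R^{3\times2})$. Let $v\in H^1(B_1;\R^3)$ solve
\begin{equation}\label{sys}
(\dv(M\nabla v))_j=Q_j\nabla v:\nabla v+\omega_j:\nabla v+f_j\quad\text{in }B_1,\qquad j=1,2,3.
\end{equation}
Assume that $\|M\|_\infty$, $\sup_\xi\|M(\xi)^{-1}\|_\infty$ and $\|Q_j\|_{\mathcal X}$ are at most $\Lambda$. Assume that $\|\nabla M\|_2$, $\|\omega_j\|_{L^{2,1}}$, $\|\nabla v\|_{L^2(B_1)}$ and $\|f\|_{L^2(B_1)}$ are at most $\varepsilon$. Assume finally that
\begin{equation}\label{nullcond}
\int_{S^1}M(\xi)^{-T}Q_j(\xi)M(\xi)^{-1}d\xi=0\quad\text{a.e. in }\R^2,\qquad j=1,2,3.
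\end{equation}
Then $\nabla v\in L^4(B_{1/4})$.
\end{lemma}

\begin{proof}
All constants depend only on $\Lambda$. We may assume that $v$ has mean zero on $B_1$. Let $w=\chi v$, where $\chi\in C_0^\infty(B_1)$ equals one on $B_{1/2}$, and let $\sigma=M\nabla w$. By \eqref{sys} and Poincar\'e's inequality,
\begin{equation}\label{sigma}
\|\nabla w\|_2+\|\sigma\|_2+\|\dv\sigma\|_1\lesssim\varepsilon.
\end{equation}

\emph{Step 1. The adjoint of the principal part.} Consider the symbols
$$tF=(M(\xi)^{-T}F\xi)\otimes\xi,\qquad t'F=(M(\xi)^{-1}F\xi)\otimes\xi.$$
On matrices of the form $Y\otimes\xi$, they invert the symbols of $\Pi M^*$ and $\Pi M$. Their $x$-gradients are $O(\varepsilon)$ in $C^4(S^1;L^2)$. By \eqref{calc}, $\Pi\Op(t)$ is a left and right inverse of $\Pi M^*$ on gradient fields, up to errors of norm $O(\varepsilon)$ in both $L^2$ and $L^{4/3}$. For small $\varepsilon$, a Neumann series inverts $\Pi M^*$ in both spaces. By Sobolev's inequality, each $F\in L^2\cap L^{4/3}$ therefore determines a function $\mathcal SF$ with
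\begin{equation}\label{S}
\begin{gathered}
\dv(M^*\nabla\mathcal SF)=\dv F,\\
\|\nabla\mathcal SF\|_2\lesssim\|F\|_2,\qquad\|\mathcal SF\|_4+\|\nabla\mathcal SF\|_{4/3}\lesssim\|F\|_{4/3}.
\end{gathered}
\end{equation}
Since $\Op(t)=\Op(t)\Pi$, we have $\Op(t)F=\Op(t)M^*\Pi\nabla\mathcal SF$. Also $\Op(t')\sigma=\Op(t')M\Pi\nabla w$. So \eqref{calc} gives
\begin{equation}\label{param}
\|\nabla\mathcal SF-\Op(t)F\|_{L^{2,1}}\lesssim\|F\|_2,\qquad\|\nabla w-\Op(t')\sigma\|_{L^{2,1}}\lesssim\varepsilon.
\end{equation}
The supremum of a function in $L^4(\R^2)$ is controlled by its oscillation. Hence
\begin{equation}\label{S21}
\|\mathcal SF\|_{\mathcal X}\lesssim\|F\|_{L^{2,1}}.
\end{equation}

\emph{Step 2. An estimate of Wente type.} We claim that
\begin{equation}\label{wente}
\|\mathcal S(\psi_jQ_j\nabla w)\|_{\mathcal X}\lesssim\varepsilon\|\psi\|_{\mathcal X}\quad\text{for all }\psi=(\psi_1,\psi_2,\psi_3)\in\mathcal X.
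\end{equation}
Let $\|\psi\|_{\mathcal X}=1$ and $Q=\psi_jQ_j$. The matrix $\kappa=M(\xi)^{-T}Q(\xi)M(\xi)^{-1}$ has Fourier coefficients with $\|\kappa_n\|_{\mathcal X}\lesssim n^{-4}$, and $\kappa_0=0$ by \eqref{nullcond}. The symbol $tQt'$ is $F\mapsto(\kappa F\xi)\otimes\xi$. Write $\equiv$ for equality up to an error which is $O(\varepsilon)$ in $L^{2,1}$. By \eqref{param}, \eqref{calc} and Lemma \ref{comm},
\begin{align*}
\nabla\mathcal S(Q\nabla w)&\equiv\Op(t)Q\Op(t')\sigma\equiv\Op(tQt')\sigma\\
&=\sum_{n\neq0}\kappa_nR_n\Pi\sigma\equiv\sum_{n\neq0}R_n\Pi(\kappa_n\sigma).
\end{align*}
By \eqref{sigma},
$$\|\dv(\kappa_n\sigma)\|_1\lesssim\|\kappa_n\|_\infty\|\dv\sigma\|_1+\|\nabla\kappa_n\|_2\|\sigma\|_2\lesssim\varepsilon n^{-4}.$$
By \eqref{bounded}, the last sum is thus the gradient of a function which is $O(\varepsilon)$ in $L^\infty$. The difference between $\mathcal S(Q\nabla w)$ and this function has a gradient which is $O(\varepsilon)$ in $L^{2,1}$. So $\mathcal S(Q\nabla w)$ has oscillation $O(\varepsilon)$, and \eqref{wente} follows from \eqref{S}.

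\emph{Step 3. Duality.} For $\psi\in\mathcal X\cap L^4$, put $\mathcal B\psi=\psi_j(Q_j\nabla w+\omega_j)$. By \eqref{S21}, \eqref{wente} and \eqref{S},
$$\|\mathcal{SB}\psi\|_{\mathcal X}\lesssim\varepsilon\|\psi\|_{\mathcal X},\qquad\|\mathcal{SB}\psi\|_4\lesssim\|\mathcal B\psi\|_{4/3}\lesssim\varepsilon\|\psi\|_4.$$
Let $F\in C_0^\infty(\R^2;\R^{3\times2})$. For small $\varepsilon$, the series $\psi=\sum_{l\geq0}(-\mathcal{SB})^l\mathcal SF$ converges in $\mathcal X\cap L^4$, and $\psi=\mathcal S(F-\mathcal B\psi)$. The field $\Phi=M^*\nabla\psi+\mathcal B\psi$ is in $L^2$, and
$$\dv\Phi=\dv F,\qquad\|\psi\|_4+\|\Phi\|_{4/3}\lesssim\|F\|_{4/3}.$$
Take $\eta\in C_0^\infty(B_{1/2})$ equal to one on $B_{1/4}$. Since $\psi$ is bounded, $\eta\psi$ is an admissible test function in \eqref{sys}. As $w=v$ on $B_{1/2}$, we get
$$\int\eta\,\Phi:\nabla v\,dx=-\int\big(M\nabla v:(\psi\otimes\nabla\eta)+\eta f\cdot\psi\big)dx.$$
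The right side is $O(\|\psi\|_4)$. Consequently
$$\Big|\int F:\nabla(\eta v)dx\Big|=\Big|\int\Phi:\nabla(\eta v)dx\Big|\lesssim\|\psi\|_4+\|\Phi\|_{4/3}\|v\|_{L^4(B_1)}\lesssim\|F\|_{4/3}.$$
Thus $\nabla(\eta v)\in L^4$.
\end{proof}

It remains to put the equation for $d$ in the form \eqref{sys}--\eqref{nullcond}.

\begin{proof}[\textbf{Proof of Lemma \ref{lem1}}]
\emph{Step 1. The metric.} For $z\in S^2$ and $\xi\in S^1$, let $L(z,\xi)$ be the positive symmetric map of $T_zS^2$ defined by $LX\cdot X=2W(z,X\otimes\xi)$. It is the restriction of $K^{\alpha\beta}(z)\xi_\alpha\xi_\beta$ to $T_zS^2$. Define a smooth Riemannian metric $\mathsf g$ on $S^2$ by
$$\mathsf g_z(X,Y)=\mathsf G(z)^{-1}X\cdot Y,\qquad \mathsf G(z)=\int_{S^1}L(z,\xi)^{-1}d\xi.$$
Its Levi-Civita derivative along a curve $z(s)$ has the form $X'+\Gamma_z(z',X)$. Here $\Gamma_z:T_zS^2\times T_zS^2\to\R^3$ is bilinear and smooth in $z$. It is symmetric, because the connection is torsion free. For $e,q_1,q_2\in T_zS^2$, put
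$$\mathcal Q(z,e;q)=W_z(z,q)\cdot e-W_{q_\alpha}(z,q)\cdot\Gamma_z(q_\alpha,e),$$
which is quadratic in $q$. We claim that
\begin{equation}\label{avg}
\int_{S^1}\mathcal Q\big(z,e;(L(z,\xi)^{-1}Y)\otimes\xi\big)d\xi=0\quad\text{for all }e,Y\in T_zS^2.
\end{equation}

Take a curve with $z(0)=z$ and $z'(0)=e$, and a parallel $\mathsf g$-orthonormal frame $\mathsf e(s):\R^2\to T_{z(s)}S^2$ along it. Let $\ell(s,\xi)=\mathsf e^TL\mathsf e$. For $y\in\R^2$ we have $\ell y\cdot y=2W(z(s),\mathsf ey\otimes\xi)$. By the symmetry of $\Gamma$, at $s=0$,
$$\ell'y\cdot y=2\mathcal Q(z,e;\mathsf ey\otimes\xi).$$
Now fix $y=\mathsf e(0)^TY$. Since $L^{-1}Y=\mathsf e\ell^{-1}y$ at $s=0$, the integrand in \eqref{avg} equals
$$\tfrac12\ell'\ell^{-1}y\cdot\ell^{-1}y=-\tfrac12(\ell^{-1})'y\cdot y.$$
But $\int_{S^1}\ell^{-1}d\xi=(\mathsf e^T\mathsf G^{-1}\mathsf e)^{-1}=I$ for every $s$. This proves \eqref{avg}.

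\emph{Step 2. The frame.} Fix $x_0\in\R^2$. We use H\'elein's lemma \cite[Lemma 5.1.4]{He}: an $H^1$ map $d$ from a disc to $S^2$ with sufficiently small Dirichlet integral admits an orthonormal frame of $T_dS^2$ of class $H^1$. By the Gram--Schmidt process we obtain a $\mathsf g(d)$-orthonormal frame $(e_1,e_2)$ of class $H^1$ near $x_0$.

Rescale a small disc about $x_0$ to $B_1$, and extend $(d,e_1,e_2)$ from $B_1$ to $\R^2$ by the inversion $x\mapsto x/|x|^2$. We keep the same names for the extended maps, which belong to $\mathcal X$. If the disc is small, their Dirichlet integrals and $\|\tau(d)\|_{L^2(B_1)}$ are as small as we please. The connection form $\varpi$ of the frame is defined by
\begin{equation}\label{frame}
\partial_\alpha e_1+\Gamma_d(\partial_\alpha d,e_1)=\varpi_\alpha e_2,\qquad\partial_\alpha e_2+\Gamma_d(\partial_\alpha d,e_2)=-\varpi_\alpha e_1.
\end{equation}
It is a finite sum of terms $c\nabla b$, where $b$ and $c$ are smooth functions of $(d,e_1,e_2)$. Since $(I-\Pi)(c\nabla b)=[c,\Pi]\nabla b$, Lemma \ref{comm} shows that $(I-\Pi)\varpi$ is small in $L^{2,1}$. Write $\Pi\varpi=\nabla\phi$, and rotate the frame by the angle $-\phi$. The new frame still has a small Dirichlet integral, and its connection form is $(I-\Pi)\varpi$. We may therefore assume that $\varpi$ itself is small in $L^{2,1}$.

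\emph{Step 3. The equation.} Use scalar multiples of $e_j$ as test fields in \eqref{weaktau}. In $B_1$, for $j=1,2$, we get
$$\partial_\alpha(e_j\cdot W_{q_\alpha})=W_{q_\alpha}\cdot\partial_\alpha e_j+W_z\cdot e_j+\tau(d)\cdot e_j.$$
By \eqref{frame}, the right side equals
$$\mathcal Q(d,e_j;\nabla d)+\omega_j:\nabla d+\tau(d)\cdot e_j,\qquad\text{with }|\omega_j|\lesssim|\varpi|.$$
Let $\mathsf E$ be the matrix with columns $e_1,e_2,d$, and put $M^{\alpha\beta}=\mathsf E^TK^{\alpha\beta}(d)$. The components of $(M\nabla d)_\alpha$ are $e_1\cdot W_{q_\alpha}$, $e_2\cdot W_{q_\alpha}$ and $0$. For $j=1,2$, let $f_j=\tau(d)\cdot e_j$, and let $Q_j$ be the symmetric map of $\R^{3\times2}$ with $Q_jq:q=\mathcal Q(d,e_j;P_dq)$. Let $Q_3$, $\omega_3$ and $f_3$ be zero. Then $v=d$ solves \eqref{sys}.

For $Y\in\R^3$, the tangential part of $M(\xi)^{-1}Y$ is $L(d,\xi)^{-1}P_d\mathsf E^{-T}Y$. By \eqref{avg}, the quadratic form of the matrix in \eqref{nullcond} vanishes. This matrix is symmetric, so \eqref{nullcond} holds. Finally, $M$, $M(\xi)^{-1}$ and $Q_j$ are smooth functions of $(d,e_1,e_2)$, which ranges over a compact manifold. Hence $\Lambda$ can be fixed in terms of the Frank coefficients, and Step 2 provides the smallness required in Lemma \ref{null}. We conclude that $\nabla d\in L^4$ near $x_0$.
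\end{proof}

\end{document}
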